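\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title{Spatiotemporal Chaotic Communication through a Finite Aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two broad-area nonlinear ring cavities can be synchronized through a channel that carries only a bounded range of transverse wavenumbers. The required range does not depend on the size of the beam, in one or two transverse dimensions. Whenever transmission of the whole field gives uniform exponential synchronization, so does transmission through such an aperture, and band-limited messages are recovered with exponentially vanishing error. For the parameters of Garc\'{\i}a-Ojalvo and Roy, a coupling of $0.887$ suffices, and a number of transmitted modes proportional to the beam area is both necessary and sufficient.
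\end{abstract}

\maketitle

A chaotic waveform can carry a message if the receiver is able to reproduce it by synchronization \cite{pecora}. This principle has been realized with lasers in the laboratory and over installed fiber \cite{fiber}. Garc\'{\i}a-Ojalvo and Roy extended it to entire wavefronts: their simulations showed that two ring cavities with diffraction can synchronize and exchange images \cite{gor}. Synchronization of spatiotemporal optical dynamics has since been observed in liquid-crystal systems \cite{lclv} and in broad-area semiconductor lasers \cite{vcsel}.

The scheme of Ref.~\cite{gor} sends every transverse mode to the receiver, whereas a real channel has a finite aperture. Parallel transmission is scalable only if the number of modes required per unit area stays bounded as the beam grows. For diffusive systems, finitely many modes or sensors determine the dynamics \cite{foias,junge}, and bounds per unit volume are known \cite{collet}. The ring cavity has no diffusion, however, and its mirrors damp all wavenumbers equally. The closest rigorous results concern the weakly damped cubic Schr\"odinger equation \cite{nls,jst}. Jolly, Sadigov and Titi recover its one-dimensional solutions from finitely many modes, but their cutoff grows with the total power of the forcing, and hence with the size of a uniformly pumped system \cite{jst}. In this Letter we obtain a cutoff independent of size for the full ring-cavity map, in two dimensions and with no smallness assumption on the pump or the nonlinearity. We know of no earlier proof that any finite aperture suffices for this system.

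Each cavity has length $L$ and contains a saturable absorber of length $\ell$, absorption coefficient $\alpha$ and detuning $\Delta$ \cite{gor,ring}. We measure the propagation distance $z$ in units of $\ell$ and the transverse position $x$ in units of $\sqrt{\ell/2k}$, where $k$ is the optical wavenumber. With $a=\alpha\ell>0$, the field in the medium obeys
\begin{equation}
\cL u\equiv(\partial_z-i\nabla^2)u=f(u)\equiv-\frac{a(1+i\Delta)\,u}{1+4|u|^2},\qquad 0\le z\le1 .
\label{prop}
\end{equation}
All fields are periodic in $x\in\mathbb R^2$, with an arbitrary rectangular cell of area $S$. One-dimensional fields are included as those independent of $x_2$. We write $\langle g\rangle$ for the cell average and $\|g\|^2=\langle|g|^2\rangle$. The initial fields are arbitrary elements of the Sobolev space $H^2$. Since $f$ and its first two derivatives are bounded, solutions are global and remain in $H^2$.

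Let $u_n(z)$ and $v_n(z)$ be the fields of transmitter and receiver in the $n$th pass. The channel is a filter $P$ with transfer function $\hat P(|\xi|/K)$, where $\xi$ is the transverse wavevector. The profile $\hat P$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes beyond $2$. The link is
\begin{align}
u_{n+1}(0)&=\sqrt T A+r\,[u_n(1)+M_n'],\nonumber\\
Y_n&=P\,[u_n(1)+M_n]+\eta_n,\label{link}\\
v_{n+1}(0)&=\sqrt T A'+r\,[(1-cP)v_n(1)+cY_n].\nonumber
\end{align}
Here $r=Re^{ikL}$ with $0<R<1$, the input mirror has transmittivity $T\le1$, and $0<c\le1$ is the coupling. The pumps are $A$ and $A'$, the message is $M_n$, the copy of it fed into the transmitter is $M_n'$, and the channel noise is $\eta_n$. We assume that each of these five inputs satisfies
\begin{equation}
|g|+|\nabla^2g|\le M_0
\label{drive}
\end{equation}
for some fixed $M_0$, which may be large. The scheme of Ref.~\cite{gor} corresponds to $P=1$ and $M_n'=M_n$.

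The difference $w=u-v$ defines the synchronization error $e_n=\|w_n(1)\|$. At the mirrors,
\begin{equation}
w_{n+1}(0)=r(1-cP)w_n(1)+d_n,\qquad d_n=\sqrt T(A-A')+r(M_n'-cPM_n-c\eta_n).
\label{err}
\end{equation}
In the medium $\cL w=pw+q\bar w$, where $p$ and $q$ are the averages, along the segment from $v$ to $u$, of
\begin{equation}
f_u=-\frac{a(1+i\Delta)}{(1+s)^2},\qquad f_{\bar u}=\frac{4a(1+i\Delta)u^2}{(1+s)^2},\qquad s=4|u|^2 .
\end{equation}
Thus $p$ and $q$ are bounded Lipschitz functions of $(u,v)$. Setting $D=\sqrt{1+\Delta^2}$ and maximizing $(Ds-1)/(1+s)^2$, we find
\begin{equation}
\re p\le0,\qquad \re p+|q|\le\mu\equiv\frac{aD^2}{4(D+1)},
\label{mu}
\end{equation}
and therefore $\|w(z)\|\le e^{\mu z}\|w(0)\|$.

We call a transmitter trajectory \emph{uniformly synchronizable} if there are constants $C_1$ and $\rho_1<1$ such that every ideal full-field receiver ($P=1$, $d_n=0$), started from any $H^2$ field at the exit of any pass $j$, satisfies $e_n\le C_1\rho_1^{\,n-j}e_j$. By Eqs.~(\ref{err}) and (\ref{mu}), every trajectory has this property, with $C_1=1$, when
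\begin{equation}
\rho_1=R(1-c)e^{\mu}<1 .
\label{thr}
\end{equation}
This elementary argument fails for a finite aperture, because infinitely many modes then have no coupling at all. Our main result is the following.

\emph{Let the transmitter trajectory be uniformly synchronizable, and let $\max(R,\rho_1)<\rho<1$. There are constants $K_0$ and $C$, depending only on $a,\Delta,R,M_0,\hat P,C_1,\rho_1$ and $\rho$, such that for every $K\ge K_0$, every cell and all initial fields,}
\begin{equation}
e_n\le C\rho^{\,n-j}e_j+C\sum_{l=j}^{n-1}\rho^{\,n-l}\|d_l\|,\qquad n\ge j\ge n_0 .
\label{main}
\end{equation}
\emph{The transient $n_0$ is finite, and $n_0=0$ if the initial fields also satisfy Eq.~(\ref{drive}).}

The proof has three stages. We first remove the phase-conjugating part of the nonlinearity by a change of variable. We then show that fine structure cannot concentrate anywhere in the beam, however wide it is. Finally we deduce that the medium does not amplify the fine structure of the error.

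It is convenient to follow an auxiliary receiver $v'$ along with the two cavities, a device familiar from Ref.~\cite{aux}. It starts from $v_0(0)$ and acts as an ideal full-field receiver, except that at the exit of every $m$th pass it is reset to $u-P'(u-v)$. Here $P'$ is the filter with $K$ replaced by $K'$. For $\bu=(u,v,v')$ the mirror conditions, including the resets, read
\begin{equation}
\bu_{n+1}(0)=J_n\bu_n(1)+\mathbf F_n ,
\end{equation}
with $\mathbf F_n$ and $\nabla^2\mathbf F_n$ bounded. The matrix $J_n$ of Fourier multipliers is lower triangular. Its entries have modulus at most $1$, and at most $R$ on the diagonal. We use the norm $|\bu|^2=|u|^2+\theta|v|^2+\theta^2|v'|^2$, with $\theta>0$ so small that the symbol of $J_n$ has norm at most $R_1=(1+R)/2$. The function $f$ and its derivatives act componentwise.

Constants denoted by $C$ do not depend on the cell, on the solution, or on $K,K'\ge1$, and until the last stage they do not depend on $m$. ``Eventually'' means for all $z$ and all sufficiently large $n$. We need only finitely many such statements, and each comes from a contracting recursion or a geometric sum. If the initial fields satisfy Eq.~(\ref{drive}), these start within the claimed bounds, which gives $n_0=0$.

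Let $G_y(x)=(4\pi y)^{-1}e^{-|x|^2/4y}$ be the heat kernel, and let $U(y)=G_y*\bu$ be the field blurred to resolution $\sqrt y$. It satisfies
\begin{equation}
U_y=\nabla^2U,\qquad U_z=iU_y+G_y*f(\bu),
\label{heat}
\end{equation}
where the last term is bounded. For $0\le t\le j+1$, the symbol of $e^{(y+it)\nabla^2}J_{n-1}\cdots J_{n-j}$ has $H^2(\mathbb R^2)$ norm at most $C_y(1+j)^2R_1^{\,j}$. This also bounds the $L^1$ norm of its kernel. Summing Duhamel's formula over past round trips, we obtain eventually
\begin{equation}
|U(y)|+|\nabla U(y)|\le C_y\qquad\text{for all }y>0 .
\label{coarse}
\end{equation}

The change of variable is a normal form \cite{shatah}, built from the heat flow in the spirit of Ref.~\cite{tao}. By Eq.~(\ref{heat}) and the chain rule,
\begin{equation}
(\cL+i\partial_y)\,[G_y*f(U)]=G_y*[\,2if_u(U)U_y+O(1)\,],
\label{cancel}
\end{equation}
because the two terms containing $f_{\bar u}\bar U_y$ cancel. Define $\tilde\bu=\bu+i\int_0^1G_y*f(U(y))\,dy$ and $b(y)=f_u(U(y))$. Integrating Eq.~(\ref{cancel}) over $0<y<1$ gives
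\begin{equation}
\cL\tilde\bu=G_1*f(U(1))-\int_0^1G_y*[\,2bU_y+O(1)\,]\,dy .
\label{nf}
\end{equation}
The only unbounded term now has the coefficient $b$, which is absorbing: $\re b\le0$. To exploit this we set
\begin{equation}
\psi(y)=\nabla^2G_y*\tilde\bu,\qquad (\Pi g)(y)=-2\int_0^1\nabla^2G_{y+y'}*g(y')\,dy' .
\end{equation}
The operator $\Pi$ is a truncated parabolic Bergman projection \cite{bergman}. Its kernel is real, symmetric, and bounded in modulus by $C(y+y')^{-1}G_{2(y+y')}(x-x')$. Let $\cO$ stand for any function bounded pointwise by $Cy^{-1/8}$ on $0<y\le1$, and note that $\Pi\cO=\cO$. Then
\begin{equation}
\psi=U_y+\cO,\qquad \cL\psi=\Pi(b\psi)+\cO,\qquad \psi_{n+1}|_{z=0}=J_n\psi_n|_{z=1}+\cO,\qquad \Pi\psi=\psi+\cO .
\label{psi}
\end{equation}
The first relation holds because $\psi-U_y=-\frac i2\Pi f(U)$. The next two follow from it, from Eq.~(\ref{nf}) and from the mirror condition. The last holds eventually, by Eq.~(\ref{coarse}) and the identity $(\Pi\psi)(y)=\psi(y)-\psi(y+2)$.

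We observe the beam through windows of width $\Lambda\ge1$, as is customary for extended systems \cite{mielke}:
\begin{equation}
\chi(x)=\Lambda^{-2}\left(1+|x-x_0|^2/\Lambda^2\right)^{-2},\qquad
\|g\|_\chi^2=\int_{\mathbb R^2}\chi|g|^2,\qquad \|g\|_\Lambda=\sup_{x_0}\|g\|_\chi .
\end{equation}
We have $\|g\|_\Lambda\le(\Lambda'/\Lambda)\|g\|_{\Lambda'}$ for $\Lambda'\ge\Lambda$, and $\|g\|_\Lambda\le C\|g\|$ when $\Lambda$ exceeds the cell diameter. Since $\sqrt{\chi(x)/\chi(x')}\le(1+|x-x'|/\Lambda)^2$, Young's inequality gives
\begin{equation}
\|\nabla^jG_y*g\|_\chi\le Cy^{-j/2}\|g\|_\chi\quad(j\le2,\ y\le2),\qquad
\|J_ng\|_\chi\le(R_1+C/\Lambda)\|g\|_\chi ,
\label{young}
\end{equation}
where the term $C/\Lambda$ accounts for the commutator of $J_n$ with $\sqrt\chi$. Integration by parts bounds the flux through a window, for any field $\phi$:
\begin{equation}
\frac{d}{dz}\|\phi\|_\chi^2\le2\re\int\chi\,\bar\phi\,\cL\phi+\frac4\Lambda\|\phi\|_\chi\|\nabla\phi\|_\chi .
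\label{flux}
\end{equation}

The sign of $b$ survives the insertion of slowly varying weights. Let $\omega=y^{-\tau}\sqrt\chi$ with $0\le\tau\le1/4$, and let $(\cdot,\cdot)$ be the scalar product of $L^2((0,1)\times\mathbb R^2)$. Then
\begin{equation}
\re(\omega^2g,\Pi(bg))\le\re(\omega^2\Pi g,bg)+C(\tau+1/\Lambda)\,(\omega g,\omega g).
\label{comm}
\end{equation}
Indeed, by the symmetry of $\Pi$, the first two scalar products differ by $(\mathcal K\omega g,b\omega g)$. The kernel of $\mathcal K$ is that of $\Pi$ times $\omega'/\omega-\omega/\omega'$, where $\omega'=\omega(y',x')$. Young's inequality in $x$ and Schur's test in $y$, with test function $y^{-1/2}$, bound the norm of $\mathcal K$ by
\[
C\int_0^\infty\frac{\max(t,1/t)^\tau(1+C/\Lambda)-1}{(1+t)\sqrt t}\,dt\le C(\tau+1/\Lambda).
\]
The same proof applies to cell averages, with $\chi=1$ and without the term $1/\Lambda$. The freedom to take $\tau>0$ yields a small gain of regularity, as in Meyers' estimate for elliptic equations \cite{meyers}.

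As a first application, let $H=\int_0^1y^{-4\sigma}\|\psi(y)\|^2dy$ with $0<\sigma\le1/8$. This is finite for $H^2$ fields. Equations (\ref{psi}) and (\ref{comm}) give $dH/dz\le C\sigma H+C\sqrt H$, while the mirrors replace $\sqrt H$ by at most $R_1\sqrt H+C$. For small $\sigma$ the loss dominates, and eventually $H\le C$. Since $\|\psi(y)\|$ is nonincreasing in $y$,
\begin{equation}
\|\psi(y)\|\le Cy^{2\sigma-1/2}.
\label{global}
\end{equation}

An average over the whole cell does not exclude intense fine structure in a small part of it. Structure of size $\sqrt y$ travels a distance of order $1/\sqrt y$ in one pass, so we need a bound on windows of that width. We claim that there are constants $\sigma$, $B$ and $h_*$ such that, eventually,
\begin{equation}
\|\psi(y)\|_{B/\sqrt y}\le y^{\sigma-1/2}\qquad\text{for }0<y\le h
\label{ind}
\end{equation}
holds with $h=h_*$. By Eq.~(\ref{global}) it holds for some small $h$ that depends on the cell. It is therefore enough to pass from $h$ to $2h$ whenever $h\le h_*$.

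Assume Eq.~(\ref{ind}) and set $\Lambda=B/\sqrt h$. We first show that eventually
\begin{equation}
\|\psi(y)\|_\Lambda+\|U_y(y)\|_\Lambda\le Cy^{\sigma-1/2}\max\bigl(1,\sqrt{h/y}\bigr),\qquad 0<y\le1,
\label{env}
\end{equation}
with $C$ independent of $h$ and of all large $B$. By Eq.~(\ref{psi}) it suffices to treat $\psi$, and for $y\le h$ the bound follows from Eq.~(\ref{ind}) by changing the window. Split $\psi=\psi^++\psi^-$ into its parts with $y>h$ and $y\le h$. Then
\[
\|\Pi\psi^-(y)\|_\chi+\|\Pi(b\psi^-)(y)\|_\chi\le\frac Cy\int_0^hh^{1/2}\,y'^{\,\sigma-1}dy'=\frac{C}{\sigma}\,\frac{h^{\sigma+1/2}}{y}.
\]
The square of this, integrated against $y^{-2\sigma}dy$ over $y>h$, is at most $C/\sigma^2$.

Now let $H=\int_h^1y^{-2\sigma}\|\psi(y)\|_\chi^2dy$. We apply Eq.~(\ref{comm}) with $g=\psi^+$ and $\tau=\sigma$, using $\Pi\psi^+=\psi-\Pi\psi^-+\cO$ and $\re b\le0$. Since $\psi(y)=G_{y/2}*\psi(y/2)$, the flux term in Eq.~(\ref{flux}) is at most $(C/B)\|\psi(y/2)\|_\chi^2$ for $y>h$. Its weighted integral is at most $(C/B)(H+1)$. Altogether,
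\[
\frac{dH}{dz}\le C(\sigma+1/B)H+\frac C\sigma\bigl(\sqrt H+1\bigr),
\]
and the mirrors replace $\sqrt H$ by at most $(R_1+C/B)\sqrt H+C$. We fix $\sigma$ so small that the loss dominates, both here for all large $B$ and in the derivation of Eq.~(\ref{global}). Then eventually $H\le C$, uniformly in $x_0$. Finally, $\|\psi(y)\|_\chi\le C\|\psi(y')\|_\chi$ for $y'\le y$, and averaging over $y'\in[y/2,y]$ proves Eq.~(\ref{env}).

To close the induction we must improve the constant in Eq.~(\ref{env}) for $h\le y\le2h$. This is where diffraction helps, by preventing a wave from dwelling in small regions. We use Strichartz's inequality in the plane \cite{strichartz}: for any $z_0\in[0,1]$,
\[
\|\phi\|_{L^4([0,1]\times\mathbb R^2)}\le C\|\phi(z_0)\|_{L^2(\mathbb R^2)}+C\int_0^1\|\cL\phi\|_{L^2(\mathbb R^2)}\,dz .
\]
Apply it to $\sqrt\chi\,\phi$, average over $z_0$, and put $Q_\phi=|\phi|^2+\Lambda^{-2}|\nabla\phi|^2+|\cL\phi|^2$. For any periodic $V\ge0$, H\"older's inequality gives
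\[
\iint\Lambda\chi^{3/2}\,V|\phi|^2\,dx\,dz\le C\Lambda\sup_z\|V\|_\Lambda\iint\chi\,Q_\phi\,dx\,dz .
\]
Let $[g]$ denote either $\int_0^1\langle g\rangle dz$ or $\sup_{x_0}\iint\chi g\,dx\,dz$. With either meaning, and for any $\Lambda\ge1$,
\begin{equation}
[V|\phi|^2]\le C\Lambda\sup_z\|V\|_\Lambda\,[Q_\phi].
\label{str}
\end{equation}
The first version follows by averaging over $x_0$. The second follows because, for both weights $\chi$ and $\Lambda\chi^{3/2}$, the supremum over $x_0$ is comparable to the largest average over a square of side $\Lambda$.

It follows that a wave sees the background as nearly constant over distances of order $\sqrt h$. Precisely, let $\Gamma$ be a bounded, uniformly continuous function on $\mathbb C^3$, and fix $B$ and $\lambda\ge1$. If Eq.~(\ref{env}) holds, then for $0\le y\le\lambda h$ and $|x'|\le\lambda\sqrt h$,
\begin{equation}
\bigl[\,|\Gamma(U(y,x+x'))-\Gamma(\bu(x))|^2\,|\phi(x)|^2\,\bigr]\le o(1)\,[Q_\phi].
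\label{flat}
\end{equation}
Here and below, $o(1)$ tends to zero with $h$, uniformly in everything on which $C$ does not depend.

To prove this, note first that Eq.~(\ref{env}) gives $\Lambda\|U(y)-U(h)\|_\Lambda\le C\lambda Bh^\sigma$ for $0\le y\le\lambda h$, where $U(0)=\bu$. Next write $U(h)=U(y_0)-\int_h^{y_0}U_y\,dy$ with $h<y_0\le1$. Under translation by $x'$, the first term changes by at most $C_{y_0}\lambda\sqrt h$, by Eq.~(\ref{coarse}). The gradient of the second has $\|\cdot\|_\Lambda$ norm at most $C\int_h^{y_0}y^{\sigma-1}dy\le Cy_0^\sigma$. Hence
\[
|U(y,x+x')-\bu(x)|\le C_{y_0}\lambda\sqrt h+V,\qquad \Lambda\|V\|_\Lambda\le C\lambda By_0^\sigma .
\]
For every $\epsilon>0$ we have $|\Gamma(\mathbf a)-\Gamma(\mathbf a')|^2\le\epsilon+C_\epsilon|\mathbf a-\mathbf a'|$. Equation (\ref{flat}) follows from Eq.~(\ref{str}) on taking $\epsilon$, then $y_0$, and then $h$ small.

We can now complete the induction. Let $\phi=\psi(y_1)$ with $h\le y_1\le2h$, and put $X=h^{\sigma-1/2}$. Equations (\ref{psi}), (\ref{young}) and (\ref{env}) give $\|\phi\|_\Lambda+\sqrt h\|\nabla\phi\|_\Lambda+\|\cL\phi\|_\Lambda\le CX$, so that $[Q_\phi]\le CX^2$. With $b_0=f_u(\bu)$, Eq.~(\ref{psi}) also gives $\cL\phi=b_0\phi+Z+\cO$, where
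\[
Z(x)=-2\int_0^1\!dy\int\!dx'\;\nabla^2G_{y_1+y}(x')\,\{b(y,x+x')-b_0(x)\}\,\psi(y,x+x').
\]
Substitute $y=ht$ and $x'=\sqrt h\,x''$. By the Cauchy--Schwarz inequality and Eq.~(\ref{env}), $[|Z||\phi|]$ is at most $CX$ times the integral of $[|b(y,x+x')-b_0(x)|^2|\phi|^2]^{1/2}$ against
\[
(1+t)^{-1}\,t^{\sigma-1/2}\max(1,t^{-1/2})\,G_{4(1+t)}(x'')\,dt\,dx'' .
\]
This is a finite measure independent of $h$. The integrand is at most $CX$ everywhere, and it is $o(1)X$ on bounded sets by Eq.~(\ref{flat}). Therefore $[|Z||\phi|]=o(1)X^2$.

Since $\re b_0\le0$, Eq.~(\ref{flux}) shows that $\|\phi\|_\chi^2$ grows by at most $\{C/B+o(1)\}X^2$ during a pass. The mirrors contract $\|\phi\|_\chi$ by a fixed factor and add $Ch^{-1/8}=o(1)X$. So eventually $\|\phi\|_\Lambda^2\le\{C/B+o(1)\}X^2$. We fix $B$ large, and then $h_*$ small, to make this at most $X^2/4$. Then
\[
\|\psi(y_1)\|_{B/\sqrt{y_1}}\le\sqrt2\,\|\phi\|_\Lambda\le X/\sqrt2\le y_1^{\sigma-1/2},
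\]
as required. Thus Eqs.~(\ref{ind}), (\ref{env}) and (\ref{flat}) hold eventually for each small $h$, whatever the size of the cell.

We turn to the propagation of errors. Let $w$ be the difference of any two of $u,v,v'$, with coefficients $p$ and $q$ as in Eq.~(\ref{mu}). We separate coarse and fine structure by the seminorms
\[
\|g\|_{<,h}=\|G_h*g\|,\qquad \|g\|_{>,h}=\left(\|g\|^2-\|G_h*g\|^2\right)^{1/2}.
\]
We shall show that for every $\epsilon>0$ there is $h(\epsilon)>0$ such that, for each $h\le h(\epsilon)$, eventually
\begin{equation}
\|w(1)\|_{<,h}\le e^\mu\|w(0)\|_{<,h}+\epsilon\|w(0)\|,\qquad
\|w(1)\|_{>,h}\le\|w(0)\|_{>,h}+\epsilon\|w(0)\| .
\label{split}
\end{equation}
Brackets now denote cell averages integrated over the pass. Put $I=\|w(0)\|^2$, $W(y)=G_y*w$ and $W=W(h)$. For the window $B/\sqrt y$ we have $[Q_{W(y)}]\le CI$. Writing the convolution as an integral over $x'$, and using the Cauchy--Schwarz inequality and Eq.~(\ref{flat}) as above, we obtain
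\begin{equation}
\bigl[\,|G_h*(\Gamma(\bu)w)-\Gamma(\bu)W|\,|W|\,\bigr]=o(1)I ,
\label{blur}
\end{equation}
and likewise with $\bar w,\bar W$ in place of $w,W$. Taking $\Gamma=p$ and $\Gamma=q$ gives
\begin{equation}
\frac{d}{dz}\|W\|^2=2\re\langle p|W|^2+q\bar W^2\rangle+\mathcal R,\qquad\int_0^1|\mathcal R|\,dz=o(1)I .
\label{low}
\end{equation}
Together with Eq.~(\ref{mu}), this proves the first half of Eq.~(\ref{split}).

The unblurred field $w$ satisfies Eq.~(\ref{low}) with $\mathcal R=0$. For the second half it therefore suffices to prove
\begin{equation}
[\re p\,(|w|^2-|W|^2)]\le o(1)I,\qquad [q(\bar w^2-\bar W^2)]=o(1)I .
\label{two}
\end{equation}
With $\Gamma=\sqrt{-\re p}$ we have
\[
\|\Gamma w\|^2\ge\|G_h*(\Gamma w)\|^2\ge\|\Gamma W\|^2-2\langle|\Gamma W|\,|G_h*(\Gamma w)-\Gamma W|\rangle,
\]
so the first relation follows from Eq.~(\ref{blur}). The second says that phase conjugation of fine structure is not phase matched. Observe that $(\partial_y-i\partial_z)\bar W(y)=\overline{i\cL W(y)}$ has norm at most $C\sqrt I$, and that $|(\partial_y-i\partial_z)q(U)|\le C(|U_y|+1)$ by Eq.~(\ref{heat}). Integrating $(\partial_y-i\partial_z)\langle q(U(y))\bar W(y)^2\rangle$ over $0<y<h$ and $0<z<1$, we get
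\[
\bigl|[q(U(h))\bar W^2-q(\bu)\bar w^2]\bigr|\le ChI+C\int_0^h\bigl[|U_y||W(y)|^2\bigr]dy
\le ChI+CBI\int_0^hy^{\sigma-1}dy=o(1)I .
\]
The second step uses Eqs.~(\ref{str}) and (\ref{ind}) with the window $B/\sqrt y$. By Eq.~(\ref{flat}), replacing $q(U(h))$ by $q(\bu)$ costs another $o(1)I$. This proves Eqs.~(\ref{two}) and (\ref{split}).

The auxiliary receiver now finishes the proof. Choose $m$ with $C_1\rho_1^m+R^m\le\rho^m/2$. For $0<\epsilon<1$, choose in turn $h=h(\epsilon)$, $K'\ge1$, $h'\le h$ and $K_0\ge1$ so that
\[
e^{-hK'^2}\le\epsilon,\qquad 8h'K'^2\le\epsilon^2,\qquad e^{-2h'K_0^2}\le3/4 .
\]
The last condition gives $\|(1-P)g\|\le2\|g\|_{>,h'}$ for $K\ge K_0$. Write $u-v=w'+w''$, with $w'=u-v'$ and $w''=v'-v$. The mirrors act as
\[
w'\mapsto r(1-c)w',\qquad w''\mapsto r(1-cP)w''+rc(1-P)w'+d_n .
\]
Just after a reset at pass $j$, we have $w'=P'(u-v)$ and $w''=(1-P')(u-v)$. Both have norm at most $e_j$, and both $\|w'\|_{>,h'}$ and $\|w''\|_{<,h}$ are at most $\epsilon e_j$.

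Put $\delta=\sum_{l=j}^{j+m-1}\|d_l\|$. During the next $m$ passes, $\|w'\|\le C_me_j$ and $\|w''\|\le C_m(e_j+\delta)$, with $C_m$ depending only on $m$ and $\mu$. Equation (\ref{split}) at scale $h'$ keeps $\|w'\|_{>,h'}$, and hence $\|(1-P)w'\|$, below $C_m\epsilon e_j$. Equation (\ref{split}) at scale $h$ then gives, after $m$ passes,
\[
\|w''\|_{<,h}\le C_m(\epsilon e_j+\delta),\qquad \|w''\|_{>,h}\le R^me_j+C_m(\epsilon e_j+\delta).
\]
Meanwhile $\|w'\|\le C_1\rho_1^me_j$, because $v'$ has acted as an ideal full-field receiver. For small enough $\epsilon$ we conclude that $e_{j+m}\le\rho^me_j+C_m\delta$. Iterating, and using $e_{n+1}\le e^\mu(e_n+\|d_n\|)$ on incomplete blocks, we obtain Eq.~(\ref{main}). This completes the proof.

Message recovery and tolerance to mismatch follow at once. The receiver outputs $\widetilde M_n=Y_n-Pv_n(1)=PM_n+Pw_n(1)+\eta_n$. We take $M_n'=cM_n$, so that the message drives both cavities equally, following a standard principle \cite{drive}. Then
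\begin{equation}
\limsup_{n\to\infty}\|\widetilde M_n-M_n\|\le C\sup_n\bigl(|A-A'|+\|\eta_n\|+\|(1-P)M_n\|\bigr),
\end{equation}
with $C$ independent of the area. With equal pumps, no noise and a message confined to $|\xi|\le K$, the error decays as $\rho^n$, even though the coupling is incomplete. The encoding $M_n'=M_n$ of Ref.~\cite{gor} adds $C(1-c)\sup_n\|M_n\|$ to the bound. For the parameters used there, $a=1$, $\Delta=-10$ and $R=0.9$, we have $e^\mu=9.826\ldots$, and condition (\ref{thr}) holds for all $c\ge0.887$. At their value $c=0.9$, any $\rho>R$ is admissible.

We next ask how far the coupling and the aperture can be reduced. On a uniform carrier, an infinitesimal ripple $w=\zeta\cos(\xi\cdot x)$ is transformed in one pass by a real-linear map of $\zeta\in\mathbb C$. Let $\gamma(\xi)$ be the norm of this map. A bounded uniform message can give the carrier a fixed modulus and any desired phase at the start of each pass. Since Eq.~(\ref{prop}) is phase invariant, these phases can be chosen so that $\zeta$ always lies in the most amplified direction. The synchronized state is then linearly unstable if
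\begin{equation}
R\,\{1-c\hat P(|\xi|/K)\}\,\gamma(\xi)>1 .
\label{inst}
\end{equation}
In the dispersive limit $a\to0$ with $a\Delta=\kappa>0$ fixed, $\mu$ tends to $\kappa/4$. For $s=1$ and $|\xi|^2=\kappa/4$, the ripple obeys $\zeta_z=i(\kappa/4)\bar\zeta$ in the frame rotating with the carrier, so that $\gamma=e^\mu$. The threshold (\ref{thr}) is thus exact in this limit.

For finite $a$, a uniform carrier with input and output values $s_0,s_1$ of $s$ satisfies $s_1+\ln s_1=s_0+\ln s_0-2a$ and $u(1)=u(0)(s_1/s_0)^{(1+i\Delta)/2}$. Differentiation with respect to $|u(0)|$ gives
\[
\gamma(0)\ge\sqrt{\frac{s_1}{s_0}}\;\left|1+(1+i\Delta)\frac{s_0-s_1}{1+s_1}\right| .
\]
With the parameters of Ref.~\cite{gor}, the choice $s_1=1$ gives $2.2<s_0<2.21$ and $\gamma(0)>4.17$. By Eq.~(\ref{inst}), no coupling $c\le0.73$ is stable for all bounded messages, even if the whole field is sent. Moreover, Duhamel's formula and Eq.~(\ref{mu}) give $\gamma(\xi)\ge\gamma(0)-e^\mu|\xi|^2$, so that $R\gamma(\xi)>1.5$ for $|\xi|\le1/2$. None of these modes may be blocked. In a large square cell, a link that is stable for all such messages must therefore carry asymptotically at least $S/16\pi$ modes, while asymptotically $K_0^2S/\pi$ suffice.

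In conclusion, we have proved that the ring-cavity link needs only a fixed number of transverse modes per unit area, and that a sufficiently wide aperture preserves uniform synchronization at every coupling for which the full-field link achieves it. The result covers chaotic and regular carriers alike; it does not establish chaos or secrecy. The value of $K_0$ supplied by the proof is too conservative for design. Our guarantees are also worst-case ones, and do not account for the synchronization seen numerically near $c=0.4$ in the absence of a message \cite{gor}. Finding the smallest usable aperture, and the exact threshold between $0.73$ and $0.887$, are natural next steps.

\end{document}
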